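# Decaying Sensitivity of Optimal Value Functions of Nonlinear Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Separable approximations of high-dimensional value functions rely on a sensitivity between agents that decays with their graph distance. We prove this property for infinite-horizon control of analytic control-affine networks on graphs of subexponential growth. We assume a coercive cost, a stabilizable linearization and agentwise a priori bounds, but no convexity, weak coupling, small data or second-order condition. Sensitivity decays exponentially at every state that an optimal trajectory visits after a time $\tau>0$, with constants independent of the number of agents. Consequently, a value function on a cube either has a shock, that is, a point of nondifferentiability, or has exponentially decaying sensitivity in the interior with a priori constants. An example shows that a shock can destroy all decay. As applications we obtain exponentially accurate separable approximations along optimal trajectories and, in the absence of shocks, neural networks of size linear in the number of agents and polynomial in the inverse accuracy.

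## 1 Introduction

The optimal value function of a network of control systems depends on the states of all agents, so its representation is subject to the curse of dimensionality. Dynamics and costs, however, usually couple only neighboring agents. It is natural to ask whether the value function inherits this locality.

Sperl, Saluzzi, Kalise and Grüne [1, 2] formalized such locality as *decaying sensitivity*. They showed that it yields separable approximations and neural networks of polynomial size in the dimension. They verified the property for certain linear-quadratic problems and observed it numerically for a discretized Allen–Cahn equation. The linear-quadratic case is treated further in [3, 4, 5, 6].

Much less is known for nonlinear problems. The results of [7, 8] concern local solutions of nonlinear programs and assume uniform second-order sufficient conditions. Grüne and Sperl [9] treat global optimizers for decoupled dynamics and quadratic costs, when the zero initial state is perturbed at one node. They name nonzero reference trajectories, coupled dynamics and more general costs as open directions.

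Our approach draws on regularity theory for Hamilton–Jacobi equations. In fixed dimension and for strictly convex Hamiltonians, the value function is smooth near interior points of minimizers [10]; see [11] for a mean field analogue. Mather's crossing lemma [12] and Fathi's theorem that $C^1$ solutions are $C^{1,1}$ [13] are related facts. These results do not address spatial decay. They also use strict convexity of the Hamiltonian, which fails when there are fewer controls than states.

### 1.1 Contribution

We prove a spatially localized, dimension-independent crossing lemma that requires no controllability. Under the assumptions of Section 2 it gives the following results.

1. At every state visited by an optimal trajectory after time $\tau$, the effect of a perturbation, small or large, on the *globally* optimal solution decays exponentially in space and time (Theorem 3.9).
2. Differentiability of the value function on a cube already implies exponentially decaying sensitivity on every smaller cube, with a priori constants (Theorem 3.10). Without differentiability, all decay can fail (Example 5.3).
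3. Separable approximations converge exponentially at the states in item 1, whether or not there are shocks (Theorem 4.1).
4. Without shocks, $s\varepsilon^{-C}$ neurons suffice for $s$ agents and accuracy $\varepsilon$ (Theorem 4.2). The bound in [1, Theorem 5.1] is of order $s^{d+1}C^d$, with $d$ and $C$ growing as $\varepsilon\to0$.

This addresses the three directions named in [9]. The result of [9] itself needs neither analyticity nor a growth bound on the graph, and is not contained in ours.

### 1.2 Outline

Section 2 states the setting. Section 3 proves the decay results, and Section 4 applies them to approximation. Section 5 verifies the assumptions for a class containing the discretized Allen–Cahn equation and gives the counterexample.

### 1.3 Notation

Vectors are split into blocks $y_j$ indexed by the agents, and matrices into blocks $H[i,j]$. The Euclidean norm is $\|\cdot\|$, and $\|y\|_k$ is the $\ell^k$ norm of $(\|y_j\|)_j$. We call $\Omega_R=\{x\in\mathbb R^n:\|x\|_\infty<R\}$ a cube. The graph distance is $d(i,j)$, and
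$$[y]_j=\sum_{i:\,d(i,j)\le4}\|y_i\|.$$
Constants depend only on the quantities $L,M,r$ of Section 2, and on $\tau$ once it has been introduced. The constant $C$ may change from line to line. A matrix is *local* if its blocks are bounded by a constant and vanish for $d(i,j)>4$.

## 2 General setting for nonlinear networks

**Setting 2.1.** Let $\mathcal G$ be a connected undirected graph on $\{1,\dots,s\}$. We assume that at most $r(k)$ nodes lie at distance $k$ from any node, where $\sum_k r(k)e^{-\eta k}<\infty$ for every $\eta>0$. Agent $j$ has state $x_j\in\mathbb R^{n_j}$ and control $u_j\in\mathbb R^{m_j}$, with $m_j=0$ allowed. The dynamics and running cost are
$$\dot x=F(x,u)=f(x)+G(x)u,\qquad \ell=\sum_j\ell_j,\qquad \ell_j(x,u)=q_j(x)+\tfrac12\|u_j\|^2 .$$
We put $q=\sum_jq_j$. The value $V(x)$ is the infimum of $\int_0^\infty\ell\,dt$ over all trajectories starting at $x$ with $u\in L^2$.

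We fix $\Omega=\Omega_R$ and assume the following for some $L\ge2$ and $M\ge R$.

- **(A1) Locality and analyticity.** We have $n_j,m_j\le L$ and $f(0)=0$. The functions $F_j,q_j$ involve only agents $i$ with $d(i,j)\le1$. The functions $f_j$, $G[j,i]$, $q_j$ are real-analytic and extend holomorphically, with bound $L$, to $\{\|\operatorname{Re}x\|_\infty<M+2,\ \|\operatorname{Im}x\|_\infty<1/L\}$.
- **(A2) Coercivity and stabilizability.** We have $q_j(0)=0$ and $q_j(x)\ge\|x_j\|^2/L$. For $A_0=Df(0)$ and $B_0=G(0)$ there is $K$ with $\|K\|\le L$ and $\|e^{t(A_0-B_0K)}\|\le Le^{-t/L}$ for $t\ge0$.
- **(A3) Agentwise bounds.** Every state in $\Omega$ has an optimal trajectory, and all these trajectories satisfy $\|x(t)\|_\infty\le M$. Moreover, $|V(x)-V(y)|\le L\|x-y\|_1$ on $\Omega_{M+1}$.

Assumption (A3) bounds the state and the marginal cost of each single agent, and it allows shocks. Proposition 5.1 derives it from conditions on the data.

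**Definition 2.2** ([1, Definition 2.1]). Let $\gamma$ decrease to zero, and put $g_j(x)=V(x)-V(x_1,\dots,x_{j-1},0,x_{j+1},\dots,x_s)$. Then $V$ has *$\gamma$-decaying sensitivity* on a cube if
$$|g_j(x)-g_j(y)|\le\gamma(d(i,j))\,\|x_j\|\,\|x_i-y_i\|$$
whenever $x,y$ lie in the cube and differ only in one agent $i\ne j$.

By [1, Proposition 3.1], this holds if $V$ is $C^2$ and $\|D^2V[i,j]\|\le\gamma(d(i,j))$ on the cube.

**Definition 2.3.** Let $\tau\in(0,1]$. A state $x\in\Omega$ is *$\tau$-regular* if $x=y(\tau)$ for an optimal trajectory $y$ with $\sup_t\|y(t)\|_\infty\le M$.

Tails of optimal trajectories are optimal. Hence every state in $\Omega$ visited at a time $t\ge\tau$ by an optimal trajectory from $\Omega$ is $\tau$-regular. So is the origin.

## 3 Sensitivity decay in nonlinear optimal control

For $w=(x,p)$ define the Hamiltonian vector field
$$X(w)=\big(F(x,u),\,-\nabla q(x)-\partial_xF(x,u)^\top p\big),\qquad u=-G(x)^\top p .$$
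Its block $X_j$ involves only agents within distance $4$ of $j$. A *minimizing extremal* is a solution of $\dot w=X(w)$ on a half-line $[t_1,\infty)$ such that $(x,u)$ is optimal, $\|x(t)\|_\infty\le M$ and $\|p(t)\|_\infty\le L$. Along a pair $(x,u)$ we write $A(t)=\partial_xF(x(t),u(t))$ and $B(t)=G(x(t))$.

### 3.1 Localizing optimality

We first allow comparison with curves that violate the dynamics. Part (b) below is a form of the sensitivity relation of [14].

**Lemma 3.1.** (a) *Let $y$ be piecewise absolutely continuous on $[t_1,t_2]$ with values in a compact subset of $\Omega_{M+1}$, and let $v\in L^2$. Then*
$$V(y(t_1))\le V(y(t_2))+\int_{t_1}^{t_2}\big(\ell(y,v)+L\|\dot y-F(y,v)\|_1\big)dt+L\sum_t\|y(t+)-y(t-)\|_1 .$$
(b) *Every optimal pair with $\sup_t\|x(t)\|_\infty\le M$ comes from a minimizing extremal.*

*Proof.* (a) At points of differentiability we have $\|\nabla V\|_\infty\le L$, and dynamic programming gives $\ell(y,v)+\nabla V(y)\cdot F(y,v)\ge0$ for all $v$. On compact subsets, a mollification of $V$ satisfies the same gradient bound, and the same inequality up to $o(1)(1+\|v\|)$. Integrate along each continuous piece of $y$ and pass to the limit. The jumps are handled by (A3).

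(b) Let $\xi\in C_c^\infty(0,\infty)$, and let $v$ be bounded with compact support. Apply (a) to $(x\pm h\xi,u\pm hv)$, use the optimality of $(x,u)$, and let $h\downarrow0$. This gives
$$\Big|\int(\nabla q(x)\cdot\xi+u\cdot v)\,dt\Big|\le L\int\|\dot\xi-A\xi-Bv\|_1\,dt .$$
By the Hahn–Banach theorem, the integral on the left equals $\int p\cdot(\dot\xi-A\xi-Bv)\,dt$ for a function $p$ with $\|p(t)\|_\infty\le L$. Hence $u=-B^\top p$ and $\dot p=-\nabla q(x)-A^\top p$. ∎

For $\mu\in[0,1]$, $t_0\ge0$ and a node $j_0$, we use the weights
$$\varphi_j(t)=e^{-\mu(|t-t_0|+d(j,j_0))},$$
and regard $\varphi(t)$ as a diagonal matrix. For $k=1,2$ put
$$N_k(a)=\sum_j\varphi_j(0)\|a_j\|^k,\qquad I_k(\omega)=\sum_j\int\varphi_j\|\omega_j\|^k\,dt,$$
$$\mathcal J(y,v)=\sum_j\int\varphi_j\big(\ell_j(y,v)+L\|\dot y_j-F_j(y,v)\|\big)dt .$$
The integrals run over the interval on which the argument is considered. Until $\mu$ is explicitly fixed, all constants are independent of $\mu$. They never depend on $t_0$ or $j_0$.

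We have $|\dot\varphi_j|=\mu\varphi_j$ almost everywhere, and $|\varphi_i-\varphi_j|\le C\mu\varphi_j$ for $d(i,j)\le4$. Thus local matrices are bounded for $N_k$ and $I_k$, and commute with $\varphi$ up to a relative error $C\mu$. For $|t|\le C$, the weights $\varphi_j(t)$ and $\varphi_j(0)$ are comparable.

If $\|\dot\omega_j\|\le C[\omega]_j$ on $[0,\infty)$, then $\|\omega_j(t)\|\le C\int_t^{t+1}[\omega]_j$, and so
$$\sum_j\varphi_j(t)\|\omega_j(t)\|\le C I_1(\omega),\qquad t\ge0. \tag{3.1}$$
This applies to minimizing extremals and their differences.

The next lemma says that a global minimizer almost minimizes each weighted cost.

**Lemma 3.2.** *Let $w$ be a minimizing extremal on $[t_1,\infty)$, where $t_1\le0$. Let $(y,v)$ satisfy $\|y(t)\|_\infty\le M+\frac12$ and $\|v(t)\|_\infty\le C$ there. Put $y(t_1-)=x(t_1)$, and suppose that $y$ is Lipschitz apart from a jump $a$ at time $0$. If $\mu=0$, suppose also that $y(t)-x(t)\to0$. Then*
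$$\mathcal J(x,u)\le\mathcal J(y,v)+LN_1(a)+C\mu I_1\big((y,v)-(x,u)\big).$$

*Proof.* For $\mu=0$, let $t_2\to\infty$ in Lemma 3.1(a).

Let $\mu>0$ and $\lambda\in(0,1)$. Define $(y^\lambda_j,v^\lambda_j)(t)$ to be $(y_j,v_j)(t)$ if $\varphi_j(t)>\lambda$, and $(x_j,u_j)(t)$ otherwise. Put
$$E_j=\ell_j(y,v)+L\|\dot y_j-F_j(y,v)\|-\ell_j(x,u),$$
and let $E_j^\lambda$ be the same expression for $(y^\lambda,v^\lambda)$. We have $\|y^\lambda(t)\|_\infty\le M+\frac12$, and $(y^\lambda,v^\lambda)=(x,u)$ for large $t$. Lemma 3.1(a) and optimality therefore give
$$0\le\sum_j\int E_j^\lambda\,dt+L\sum_t\|y^\lambda(t+)-y^\lambda(t-)\|_1 . \tag{3.2}$$
We integrate this over $\lambda$.

We have $E_j^\lambda(t)=\mathbf 1_{\lambda<\varphi_j(t)}E_j(t)$ unless $\lambda$ lies between the smallest and the largest of the values $\varphi_i(t)$ with $d(i,j)\le1$. This exceptional interval has length at most $C\mu\varphi_j(t)$. On it, the two expressions differ by at most $C[(y,v)-(x,u)]_j$. Hence the first term in (3.2) integrates to at most $\mathcal J(y,v)-\mathcal J(x,u)+C\mu I_1((y,v)-(x,u))$.

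The jumps inherited from $y$ contribute $LN_1(a)$. The other jumps of $y_j^\lambda$ occur where $\varphi_j(t)=\lambda$. By a change of variables they contribute $L\int|\dot\varphi_j|\,\|y_j-x_j\|\,dt$, which sums to $L\mu I_1(y-x)$. ∎

A *variation* along $w$ is a pair $\zeta=(\xi,v)$ with $\dot\xi=A\xi+Bv$.

**Lemma 3.3.** *Let $\zeta$ be a variation along a minimizing extremal on $[t_1,t_2]$, with $\|\zeta(t)\|_\infty\le\frac12$. Then*
$$\mathcal J\big((x,u)+\zeta\big)\le\mathcal J(x,u)+(p\cdot\varphi\xi)(t_1)-(p\cdot\varphi\xi)(t_2)+C\big(I_2(\zeta)+\mu I_1(\zeta)\big).$$

*Proof.* The residual in the $j$th equation and the Taylor remainder of $\ell_j$ are at most $C[\zeta]_j^2$. Up to errors bounded by $C\mu\sum_j\varphi_j\|\zeta_j\|$, the first-order term is $\nabla q(x)\cdot\varphi\xi+u\cdot\varphi v$. By the adjoint equation and $u=-B^\top p$, this equals $-\frac d{dt}(p\cdot\varphi\xi)$, up to errors of the same size. ∎

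### 3.2 Linear problems and the zero solution

Let $H(t)$ be continuous and local, possibly complex, and let $0\le t_1\le C$. For $\omega=(\xi,\pi)$ consider
$$\dot\omega=H(t)\omega+h\quad\text{on }[t_1,\infty),\qquad \xi(t_1)=a. \tag{3.3}$$
We call (3.3) *$\Lambda$-well-posed* if for all $a$ and $h\in L^2$ it has a unique solution in $H^1$, and $\|\omega\|_{H^1}\le\Lambda(\|a\|+\|h\|_{L^2})$. By a Neumann series, changing $H(t)$ by at most $1/(2\Lambda)$ in norm leaves the problem $2\Lambda$-well-posed.

The next lemma uses the conjugation method of Combes and Thomas [15]; see [16, 6] for its use in optimal control.

**Lemma 3.4.** *Let (3.3) be $\Lambda$-well-posed for a constant $\Lambda$. Then for bounded $h$ it has a unique bounded solution. There is a constant $\eta>0$ such that*
$$\|\omega_j(t)\|\le C\sum_ie^{-\eta d(i,j)}\Big(e^{-\eta(t-t_1)}\|a_i\|+\int_{t_1}^\infty e^{-\eta|t-t'|}\|h_i(t')\|\,dt'\Big). \tag{3.4}$$
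*For $\mu\le\eta/2$ and $k=1,2$ it follows that*
$$I_k(\omega)\le C\big(N_k(a)+I_k(h)\big),\qquad \sup_t\|\omega(t)\|_\infty\le C\big(\|a\|_\infty+\sup_t\|h(t)\|_\infty\big). \tag{3.5}$$

*Proof.* Let $\omega$ be a bounded solution, and take weights with rate $\eta\le\frac12$. Then $\varphi\omega\in H^1$ solves (3.3) with data $\varphi(t_1)a$, $\varphi h$ and matrix $\varphi H\varphi^{-1}+\dot\varphi\varphi^{-1}$. This matrix differs from $H$ by at most $C\eta$. For small $\eta$ we obtain
$$\|\omega_{j_0}(t_0)\|\le\|\varphi\omega\|_{H^1}\le2\Lambda\big(\|\varphi(t_1)a\|+\|\varphi h\|_{L^2}\big).$$
To replace the last norm by $I_1(h)$, put $\omega'(t)=\int_{t_1}^te^{t'-t}h(t')\,dt'$. By Young's inequality, the $L^2$ and $L^\infty$ norms of $\varphi\omega'$ are at most $CI_1(h)$. The difference $\omega-\omega'$ solves (3.3) with forcing $(H+I)\omega'$. Applying the estimate to it gives (3.4), because $t_0$ and $j_0$ are arbitrary.

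Uniqueness follows from (3.4). So does existence, by truncating $h$ in time and passing to the limit. Finally, (3.5) follows by summing (3.4), using the growth bound and, for $k=2$, the Cauchy–Schwarz inequality. ∎

**Proposition 3.5.** *For $H_0=DX(0)$, problem (3.3) is $\Lambda_0$-well-posed with a constant $\Lambda_0$. There is a constant $\mu_0>0$ such that every minimizing extremal on $[0,\infty)$ satisfies $\|w(t)\|_\infty\le Ce^{-\mu_0t}$.*

*Proof.* Put $Q=D^2q(0)\succeq(2/L)I$. By (A2) the Riccati equation
$$A_0^\top P+PA_0-PB_0B_0^\top P+Q=0$$
has a positive definite solution, which represents the linear-quadratic value function [17]. Comparison with the feedback $K$ gives $P\preceq CI$. Testing the equation on an eigenvector of $P$ gives $P\succeq I/C$.

The matrix $A_c=A_0-B_0B_0^\top P$ satisfies $A_c^\top P+PA_c\preceq-Q$, so $\|e^{tA_c}\|\le Ce^{-t/C}$. With $\varrho=\pi-P\xi$ and $h=(h^x,h^p)$, problem (3.3) becomes
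$$\dot\varrho=-A_c^\top\varrho+h^p-Ph^x,\qquad \dot\xi=A_c\xi-B_0B_0^\top\varrho+h^x .$$
Solving the first equation backward and the second forward proves well-posedness.

A minimizing extremal solves $\dot w=H_0w+h$. The form of $X$ gives $\|h_j\|\le C[(x,u)]_j[w]_j$. Since $w$ is bounded by a constant, $I_1(h)\le CI_2(w)$ and $I_2(h)\le CI_2(x,u)$. For small $\mu>0$, two applications of (3.5) yield
$$I_1(w)\le C\big(N_1(x(0))+I_2(w)\big)\le C\big(N_1(x(0))+I_2(x,u)\big).$$
By (A2) and Lemma 3.2 with $(y,v)=0$,
$$I_2(x,u)\le L\mathcal J(x,u)\le C\big(N_1(x(0))+\mu I_1(w)\big).$$
Since $I_1(w)<\infty$, fixing a small $\mu=\mu_0$ gives $I_1(w)\le CN_1(x(0))\le Ce^{-\mu_0t_0}$. Now apply (3.1) at $t=t_0$. ∎

We can therefore fix a constant $T\ge1$ with the following property: $\|DX(\hat w)-H_0\|\le1/(2\Lambda_0)$ whenever $\hat w$ is a convex combination of values, at times $t\ge T$, of minimizing extremals on $[0,\infty)$. From now on $0\le\mu\le\eta/2$, where $\eta$ is the rate in Lemma 3.4 for $\Lambda=2\Lambda_0$. For two extremals $w,\tilde w$ we write $\Delta w=\tilde w-w$ on $[0,\infty)$, and likewise $\Delta x,\Delta p,\Delta u$.

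**Lemma 3.6.** *Let $w,\tilde w$ be minimizing extremals on $[0,\infty)$. Then*
$$N_2(\Delta w(T))\le CN_2(\Delta x(T)),\qquad I_2(\Delta w)\le CN_2(\Delta w(0)). \tag{3.6}$$
*For each $a\in\mathbb R^n$ there is a variation $\zeta$ along $w$ with $\xi(0)=a$, $\zeta(t)\to0$ and*
$$I_k(\zeta)\le CN_k(a)\quad(k=1,2),\qquad \sup_t\|\zeta(t)\|_\infty\le C\|a\|_\infty . \tag{3.7}$$
*If $\|a\|_\infty\le1/C$, then*
$$V(x(0)+a)\le V(x(0))+p(0)\cdot a+C\|a\|^2. \tag{3.8}$$

*Proof.* The difference $\Delta w$ solves the homogeneous equation with the local matrix $\int_0^1DX(w+\theta\Delta w)\,d\theta$. On $[T,\infty)$ this problem is $2\Lambda_0$-well-posed. Lemma 3.4 there and Gronwall's inequality on $[0,T]$ give (3.6).

To construct $\zeta$, take $v=0$ on $[0,T]$. On $[T,\infty)$ continue $\xi$ by the solution $\omega$ of (3.3) with $H=DX(w)$ and $h=0$. Let $v$ there be the derivative of $-G(x)^\top p$ in the direction $\omega$. The same two tools give (3.7).

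Inequality (3.8) follows from Lemma 3.1(a) for $(x,u)+\zeta$ and Lemma 3.3 with $\mu=0$, as $t_2\to\infty$. ∎

We call this $\zeta$ the *continuation of $a$ along $w$*.

### 3.3 A localized crossing lemma

In this subsection $w$ is a minimizing extremal on $[-\tau,\infty)$, $\tilde w$ is one on $[0,\infty)$, and $b=\Delta x(0)$. With $A,B$ taken along $w$, define
$$\dot\psi=-A(t)^\top\psi,\qquad\psi(0)=\Delta p(0),\qquad z=B(t)^\top\psi .$$
The integrals $I_k(z)$ are taken over $[-\tau,0]$.

We first show that $z$ detects the costate difference. In the proof of Theorem 3.9(a), this is the only step that needs more than finitely many derivatives of the data.

**Lemma 3.7.** *We have $N_2(\Delta p(0))\le C\big(N_2(b)+I_2(z)\big)$.*

*Proof.* Put $\varrho=\Delta p-\psi$, so that $\varrho(0)=0$. Subtracting the equations gives
$$\|\Delta u_j\|\le\|z_j\|+C[(\Delta x,\varrho)]_j,\qquad \|\Delta\dot x_j\|+\|\dot\varrho_j\|\le C[(\Delta x,\Delta u,\varrho)]_j .$$
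By Gronwall's inequality, $N_2(\Delta x(T))+N_2(\varrho(T))\le C(N_2(b)+\sup_{[0,T]}N_2(z))$. By (3.6), the same bound holds for $\psi(T)=\Delta p(T)-\varrho(T)$. Solving for $\psi$ backward gives
$$N_2(\psi(0))\le C\Big(N_2(b)+\sup_{t\in[0,T]}N_2(z(t))\Big). \tag{3.9}$$

The field $X$ is holomorphic and bounded in $\|\cdot\|_\infty$ on a complex $\|\cdot\|_\infty$-ball of constant radius around each $w(t)$. By Cauchy's existence theorem, $w$ extends holomorphically to the set $D$ of complex times within a constant distance of $[-\tau,T]$, and $A,B$ remain local there. Hence $z$ is holomorphic on $D$, and Gronwall's inequality along segments gives $\sup_DN_2(z)\le CN_2(\psi(0))$.

For each $\theta>0$ there is $C_\theta$, depending only on $\theta,D,\tau,T$, such that every bounded holomorphic $\chi:D\to\mathbb C$ satisfies
$$\sup_{[0,T]}|\chi|^2\le\theta\sup_D|\chi|^2+C_\theta\int_{-\tau}^0|\chi|^2\,dt .$$
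Otherwise, normalized counterexamples and Montel's theorem would produce a nonzero holomorphic function vanishing on $[-\tau,0]$. Apply this inequality to the inner product of $z$ with an arbitrary unit vector for the Hilbert norm $N_2^{1/2}$. We obtain
$$\sup_{[0,T]}N_2(z)\le C\theta N_2(\psi(0))+CC_\theta I_2(z).$$
Insert this into (3.9) and choose $\theta$ small. ∎

If $z$ is large, the curve that follows $x$ up to time $0$ and $\tilde x$ afterward can be improved by rounding its corner. This is Mather's idea [12]. Lemma 3.2 lets us apply it locally in the network.

**Lemma 3.8.** *There is a constant $c_0>0$ such that, for all $e\in\mathbb R^n$ with $\|e\|_\infty\le c_0$,*
$$N_2(\Delta w(0))\le C\big(N_2(b)+\mathcal E\big),\qquad \mathcal E:=N_2(e)+N_1(b-e)+\mu I_1(\Delta w).$$

*Proof.* Write $\langle a,a'\rangle=a\cdot\varphi(0)a'$. By Gronwall's inequality and (3.1),
$$N_1(b)+I_1(z)\le CI_1(\Delta w),\qquad\text{hence}\qquad \mu N_1(e)+\mu I_1(z)\le C\mathcal E. \tag{3.10}$$

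For $\kappa\in(0,1]$, let $\zeta^0=(\xi^0,-\kappa z)$ be the variation along $w$ on $[-\tau,0]$ with $\xi^0(-\tau)=0$. Put $c=\xi^0(0)$. Since $\|\psi(0)\|_\infty\le2L$, we have $\|\psi(t)\|_\infty\le C$ on this interval, and
$$\sup_t\|\zeta^0(t)\|_\infty\le C\kappa,\qquad I_k(\zeta^0)+N_k(c)\le C\kappa^kI_k(z).$$
Integrating $\frac d{dt}(\psi\cdot\varphi\xi^0)$ and commuting $\varphi$ with $A$ and $B$ gives
$$\langle\Delta p(0),c\rangle\le-\kappa I_2(z)+C\mu I_1(z). \tag{3.11}$$

Let $\zeta^1$ be the continuation of $e$ along $w$, and $\zeta^2$ the continuation of $c-e$ along $\tilde w$. For small $\kappa$ and $c_0$, all three variations are bounded by $\frac12$. Denote by $J$ and $\tilde J$ the weighted costs of $(x,u)$ and $(\tilde x,\tilde u)$ on $[0,\infty)$.

First compare $(\tilde x,\tilde u)$ with $(x,u)+\zeta^1$. The jump at time $0$ is $e-b$. Lemmas 3.2 and 3.3, with (3.7) and (3.10), give
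$$\tilde J\le J+\langle p(0),e\rangle+C\mathcal E .$$

Next compare $(x,u)$ on $[-\tau,\infty)$ with the pair that equals $(x,u)+\zeta^0$ before time $0$ and $(\tilde x,\tilde u)+\zeta^2$ afterward. Its jump is $b-e$. The same estimates give
$$J\le\tilde J-\langle p(0),c\rangle+\langle\tilde p(0),c-e\rangle+C\kappa^2I_2(z)+C\mathcal E .$$

Adding the two inequalities and using (3.11), we find
$$\kappa I_2(z)\le C\kappa^2I_2(z)+N_2(\Delta p(0))^{1/2}N_2(e)^{1/2}+C\mathcal E .$$
Fix $\kappa$ small enough to absorb the first term on the right. Lemma 3.7 and Young's inequality complete the proof. ∎

### 3.4 Decay along optimal trajectories

**Theorem 3.9 (Decay at regular states).** *Assume (A1)–(A3), and let $\tau\in(0,1]$. There are $C,\mu,\delta>0$, depending only on $L,M,r,\tau$, such that the following holds for every $\tau$-regular $x\in\Omega$.*

(a) *The optimal control from $x$ is unique. For every $\tilde x\in\Omega$, all minimizing extremals $w,\tilde w$ from $x,\tilde x$, and all $j$ and $t\ge0$,*
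$$\|w_j(t)-\tilde w_j(t)\|+\|u_j(t)-\tilde u_j(t)\|\le C\sum_ie^{-\mu(t+d(i,j))}\|x_i-\tilde x_i\|. \tag{3.12}$$

(b) *The function $V$ is real-analytic on $\{y\in\Omega:\|y-x\|_\infty<\delta\}$. Its gradient extends holomorphically to $\{y\in\mathbb C^n:\|y-x\|_\infty<\delta\}$, and on this set*
$$\|D^2V(y)[i,j]\|\le Ce^{-\mu d(i,j)}\qquad\text{for all }i,j. \tag{3.13}$$

*Proof.* By Lemma 3.1(b) there is a minimizing extremal $w$ on $[-\tau,\infty)$ whose state at time $0$ is $x$.

*Step 1: the linearization along $w$ is uniformly well-posed.* Fix $a\in\mathbb R^n$. For small $\epsilon>0$, choose a minimizing extremal $\tilde w$ from $x+\epsilon a\in\Omega$. Lemma 3.8 with $\mu=0$ and $e=b=\epsilon a$, together with (3.6), gives
$$\|\Delta w(0)\|+\|\Delta w\|_{L^2}\le C\epsilon\|a\| .$$
Along a sequence $\epsilon\to0$, the quotient $\Delta w/\epsilon$ converges locally uniformly to a solution of $\dot\omega=DX(w)\omega$ with $\xi(0)=a$. Fatou's lemma and the equation give $\|\omega\|_{H^1}\le C\|a\|$.

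The $H^1$ solutions of this equation are parametrized by $\xi(T)$, so they form a space of dimension $n$. We have shown that $\omega\mapsto\xi(0)$ is onto. It is therefore bijective, and its inverse is bounded by $C$.

For $h\in L^2$, solve (3.3) on $[T,\infty)$ with $\xi(T)=0$ and extend the solution backward to $[0,T]$. Its $H^1$ norm is at most $C\|h\|_{L^2}$. Adding a homogeneous solution corrects the initial value. Thus (3.3) with $H=DX(w)$ and $t_1=0$ is $\Lambda$-well-posed for a constant $\Lambda$.

*Step 2: proof of (a).* Let $\tilde w$ be any minimizing extremal from $\tilde x$. Then $\Delta\dot w=DX(w)\Delta w+h$ with $\|h_j\|\le C[\Delta w]_j^2$. For small $\mu>0$, apply in turn Step 1 with (3.5), then (3.6), then Lemma 3.8 with $e=0$. Since $N_2(b)\le CN_1(b)$, we obtain
$$\begin{aligned}I_1(\Delta w)&\le C\big(N_1(b)+I_2(\Delta w)\big)\\&\le C\big(N_1(b)+N_2(\Delta w(0))\big)\\&\le C\big(N_1(b)+\mu I_1(\Delta w)\big).\end{aligned}$$
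Fix $\mu$ so small that the last term is absorbed. Then (3.1) at $t=t_0$ gives the bound (3.12) for $\Delta w$. The bound for $\Delta u$ follows from $\|\Delta u_j\|\le C[\Delta w]_j$. The case $\tilde x=x$ proves uniqueness.

*Step 3: proof of (b).* For $b\in\mathbb C^n$ consider (3.3) with $H=DX(w)$, $a=b$ and
$$h(\omega)=X(w+\omega)-X(w)-DX(w)\omega .$$
On the ball $\sup_t\|\omega(t)\|_\infty\le\delta'$ of continuous complex functions, $h$ has Lipschitz constant at most $C\delta'$. Choose first $\delta'$ and then $\delta$ small. By (3.5) and the contraction principle, there is a unique solution $\omega^b=(\xi^b,\pi^b)$ in this ball whenever $\|b\|_\infty<\delta$. It is holomorphic in $b$, as a uniform limit of holomorphic iterates.

Let $b$ be real with $x+b\in\Omega$. After decreasing $\delta$, part (a) shows that $\Delta w$ lies in this ball for *every* minimizing extremal from $x+b$. Hence $\Delta w=\omega^b$. By (3.8),
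$$\nabla V(x+b)=p(0)+\pi^b(0)$$
at all points of differentiability. Since $V$ is Lipschitz and the right side is analytic, $V$ is analytic and the identity holds throughout.

Finally, the derivative of $\omega^b$ with respect to $b$ is a bounded solution of the homogeneous problem with $H=DX(w+\omega^b)$. For small $\delta'$ this problem is $2\Lambda$-well-posed. Estimate (3.4) at $t=0$ gives (3.13), after decreasing $\mu$ if necessary. ∎

**Theorem 3.10 (Shocks are the only obstruction).** *Assume (A1)–(A3). The following are equivalent.*

1. *Every state in $\Omega$ has a unique optimal control.*
2. *$V$ is differentiable on $\Omega$.*
3. *$V$ is real-analytic on $\Omega$, and for every $R'<R$ the bound (3.13) holds on $\Omega_{R'}$, with $C,\mu$ depending only on $L,M,r$ and $R-R'$.*

*In this case $V$ has exponentially decaying sensitivity on $\Omega_{R'}$. In every case it has exponentially decaying sensitivity on $\Omega_{\min(\delta,R)}$, where $\delta$ is the constant of Theorem 3.9 for $\tau=1$.*

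*Proof.* For $y\in\Omega$, let $\mathcal P(y)$ be the set of initial costates of minimizing extremals from $y$. By Fatou's lemma and the continuity of $V$, locally uniform limits of minimizing extremals are minimizing. So $\mathcal P$ is bounded and has closed graph. Applying (3.8) at $y$ and at $y+a$ gives
$$V(y+a)=V(y)+\min_{p\in\mathcal P(y)}p\cdot a+o(\|a\|). \tag{3.14}$$
Thus $V$ is differentiable at $y$ exactly when $\mathcal P(y)$ is a singleton. The initial costate determines the control. Conversely, the trajectory determines the costate by (3.6). Hence 1 and 2 are equivalent. Clearly 3 implies 2.

Assume 2. Then $\nabla V$ is continuous, since $\mathcal P$ has closed graph. Put $U(y)=-G(y)^\top\nabla V(y)$. Differentiating $V$ along the optimal trajectory from $y$ at time $0$ gives
$$\ell(y,U(y))+\nabla V(y)\cdot F(y,U(y))=0 .$$
For $x\in\Omega_{R'}$, solve $\dot y=F(y,U(y))$ backward from $x$ by Peano's theorem. Since $\|F(y,U(y))\|_\infty\le C$, the solution stays in $\Omega$ for a time $\tau=\min\{1,(R-R')/(2C)\}$. Along it, $\frac d{dt}V=-\ell$. Its concatenation with the optimal trajectory from $x$ is therefore optimal.

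So every $x\in\Omega_{R'}$ is $\tau$-regular, and Theorem 3.9(b) gives 3. The last assertion is Theorem 3.9(b) at the origin. ∎

## 4 Separable approximation and neural network representation

### 4.1 Approximation along optimal trajectories

The construction in [1] needs decaying sensitivity on the whole domain. Estimate (3.12) requires only one of its two states to be regular, which permits a construction that tolerates shocks.

For each $y\in\Omega$ choose an optimal trajectory, and let $V^j(y)=\int_0^\infty\ell_j\,dt$ be the cost of agent $j$ along it. Let $x^{j,l}$ be obtained from $x$ by setting $x_i=0$ for $d(i,j)>l$. Define
$$\Psi_l(x)=\sum_jV^j(x^{j,l}).$$
Each summand depends only on a graph neighborhood of radius $l$.

**Theorem 4.1.** *Assume (A1)–(A3), and let $\mu$ be as in Theorem 3.9. For every $\tau$-regular $x\in\Omega$ and every $l\in\mathbb N$,*
$$|V(x)-\Psi_l(x)|\le Ce^{-\mu l/2}\|x\|_2^2 .$$

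*Proof.* Fix $j$. Let $(y,v)$ and $(\tilde y,\tilde v)$ be the chosen optimal pairs from $x$ and $x^{j,l}$. Put $a_j=\sum_ie^{-\mu d(i,j)/2}\|x_i\|$. Estimate (3.12) at the regular states $0$ and $x$ gives, respectively,
$$[(y,v)]_j+[(\tilde y,\tilde v)]_j\le Ce^{-\mu t}a_j,\qquad [(y,v)-(\tilde y,\tilde v)]_j\le Ce^{-\mu l/2}a_j .$$
Since $D\ell_j(0,0)=0$, it follows that $|V^j(x)-V^j(x^{j,l})|\le Ce^{-\mu l/2}a_j^2$. Now use $V=\sum_jV^j$ and the Schur bound $\sum_ja_j^2\le C\|x\|_2^2$. ∎

### 4.2 Polynomial dependence on the accuracy

Without shocks, Theorem 3.9(b) lets us recover $V$ on the whole cube from Al'brekht's power series at the origin [18]. We use Barvinok's interpolation method [19] and, as in [20], a restriction to small connected sets.

**Theorem 4.2.** *Assume (A1)–(A3), let $V$ be differentiable on $\Omega$, and let $R'<R$. There is $C$, depending only on $L,M,r,R-R'$, such that the following holds for all $\varepsilon\in(0,\frac12]$.*

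(a) *There is a polynomial $\Psi$ of degree at most $C\log(1/\varepsilon)$, with at most $s\varepsilon^{-C}$ monomials, such that $|V(x)-\Psi(x)|\le\varepsilon\|x\|_2^2$ on $\Omega_{R'}$. The agents in each monomial lie in a connected set of at most $C\log(1/\varepsilon)$ nodes.*

(b) *Let $\sigma\in C^\infty(\mathbb R)$ not be a polynomial. There is a network $W$ with activation $\sigma$ and one hidden layer of at most $s\varepsilon^{-C}$ neurons, each with at most $C\log(1/\varepsilon)$ inputs, such that $|V(x)-W(x)|\le\varepsilon(1+\|x\|_2^2)$ on $\Omega_{R'}$.*

*Proof. Step 1: Taylor coefficients.* Write $\nabla_jV(x)=\sum_{\alpha\ne0}c_{j,\alpha}x^\alpha$ near $0$. Let $\Gamma_j(\alpha)$ be the least number of edges in a connected subgraph containing $j$ and all agents occurring in $x^\alpha$. Then
$$\Gamma_j(\alpha)\le\Gamma_i(\alpha)+d(i,j),\qquad \Gamma_j(\alpha+\alpha')\le\Gamma_j(\alpha)+\Gamma_j(\alpha').$$
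Let $\eta$ be the rate in Lemma 3.4 for $H_0$. For $\delta_1>0$, consider the Banach space of formal series $\omega=\sum_{\alpha\ne0}\omega_\alpha(t)x^\alpha$ with continuous coefficients and norm
$$\|\omega\|_*=\sup_{t,j}\sum_\alpha\|\omega_{\alpha,j}(t)\|\,\delta_1^{|\alpha|}e^{\eta\Gamma_j(\alpha)/2}.$$

By (3.4) and the first inequality for $\Gamma_j$, the solution operator of (3.3) for $H_0$, applied to each coefficient, has norm at most $C$ on this space. The initial datum $a=x$ has norm at most $L\delta_1$.

Each block of $X(\omega)-H_0\omega$ is a power series of order at least two. It involves a bounded number of variables within distance $4$, and its coefficients of degree $k$ are at most $C^k$. By the inequalities for $\Gamma_j$, this map has Lipschitz constant at most $C\delta'$ on a ball of small radius $\delta'$.

For a small constant $\delta_1$, the contraction argument in Step 3 of Theorem 3.9 therefore works in this space. For small $x$, the resulting series sums to the solution $\omega^x$ found there for the reference state $0$. Consequently
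$$\sum_\alpha\|c_{j,\alpha}\|\,\delta_1^{|\alpha|}e^{\eta\Gamma_j(\alpha)/2}\le C . \tag{4.1}$$

*Step 2: summation on the cube.* Fix $x\in\Omega_{R'}$. By the proof of Theorem 3.10, all points $\lambda x$ with $\lambda\in[0,1]$ are $\tau$-regular, with $\tau$ determined by $L,M,r,R-R'$. By Theorem 3.9(b), $\chi(\lambda)=V(\lambda x)$ extends holomorphically to the neighborhood $D$ of $[0,1]$ of radius $\min\{1,\delta/M\}$. Estimate (3.13) gives $|\chi''|\le C\|x\|_2^2$. Since $\chi(0)=\chi'(0)=0$, also $|\chi|\le C\|x\|_2^2$ on $D$.

Let $\Phi$ map the unit disc conformally onto $D$, with $\Phi(0)=0$ and $\Phi'(0)>0$. By symmetry $\Phi$ has real coefficients, and $\Phi(\theta)=1$ for a constant $\theta\in(0,1)$. Evaluate the Taylor polynomial of degree $\nu$ of $\chi\circ\Phi$ at $\theta$. Cauchy's estimates give
$$\Big|V(x)-\sum_{k=2}^\nu\beta_kV_k(x)\Big|\le C\theta^\nu\|x\|_2^2,\qquad V_k(x)=\frac1k\sum_j\sum_{|\alpha|=k-1}(x_j\cdot c_{j,\alpha})\,x^\alpha .$$
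Here $\beta_k$ is the value at $\theta$ of the Taylor polynomial of degree $\nu$ of $\Phi^k$. It is independent of $x$, and $|\beta_k|\le2^k/(1-\theta)$.

*Step 3: truncation.* Discard from each $V_k$ the terms with $\Gamma_j(\alpha)>\nu'$. If agent $i$ occurs in $x^\alpha$, then $|x^\alpha|\le C^k\|x_i\|$ and $d(i,j)\le\Gamma_j(\alpha)$. By (4.1), the discarded part of $V_k$ is at most
$$C^ke^{-\eta\nu'/4}\sum_{i,j}e^{-\eta d(i,j)/4}\|x_i\|\|x_j\|\le C^{k+1}e^{-\eta\nu'/4}\|x\|_2^2 .$$
Take $\nu$ to be a large multiple of $\log(1/\varepsilon)$, and $\nu'$ a large multiple of $\nu$. The total error is then at most $\varepsilon\|x\|_2^2$.

A connected subgraph containing $j$ with at most $\nu'$ edges is traced by a walk of length at most $2\nu'$ from $j$. So there are at most $(r(1)+1)^{2\nu'}$ of them. Each supports at most $2^{\nu+L(\nu'+1)}$ monomials of degree at most $\nu$. This proves (a).

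*Step 4: the network.* By polarization, a monomial of degree $k$ is a linear combination of $2^k$ powers $y^k$ of linear forms $y$ in its variables. Choose $b_k$ with $\sigma^{(k)}(b_k)\ne0$. The $k$th difference quotients of $\lambda\mapsto\sigma(\lambda y+b_k)$ at $\lambda=0$ use $k+1$ neurons and converge to $\sigma^{(k)}(b_k)y^k$, uniformly for bounded $y$. Hence $2^\nu(\nu+1)$ neurons per monomial approximate $\Psi$ arbitrarily well on $\Omega_{R'}$. ∎

As in [1, Theorem 5.1], part (b) is an existence statement and does not bound the weights.

## 5 Examples

### 5.1 A class satisfying the assumptions on every cube

We now show that (A3) holds when some decentralized linear feedback makes the network contracting. The uncontrolled system may be unstable and the cost nonconvex.

**Proposition 5.1.** *In Setting 2.1 let $G=B$ be constant and block diagonal. Let $f_j,q_j$ be real-analytic functions of the agents within distance $1$ of $j$, with $f(0)=0$ and $q_j(0)=0$, and let the triples $(f_j,q_j,B_j)$ come from a fixed finite list. Suppose there are $L_0$ and a block diagonal $K$ such that, for all $x,e\in\mathbb R^n$ and $i\ne j$,*
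$$\|K\|,\ \|Df(x)[i,j]\|,\ \|D^2q_j(x)\|\le L_0,\qquad q_j(x)\ge\|x_j\|^2/L_0,$$
$$e\cdot(Df(x)-BK)e\le-\|e\|^2/L_0 .$$
*Then (A1)–(A3) hold for every $R>0$, with $L,M$ independent of $s$.*

*Proof.* In this proof constants depend only on $L_0$, $r$ and the list. Write $u=-Kx+v$ and $f^K(x)=f(x)-BKx$.

Let $\rho_j>0$ be weights with $\rho_i\le e^\eta\rho_j$ on edges. Conjugation by $\operatorname{diag}(\rho_j^{1/2})$ affects only the off-diagonal blocks of $Df^K$, and changes this matrix by at most $C\eta$ in norm. Fix a small constant $\eta$. An energy estimate shows that solutions of $\dot x=f^K(x)+h$ and $\dot y=f^K(y)+h'$ satisfy
$$\begin{aligned}\sup_t\sum_j\rho_j\|x_j-y_j\|^2&+\int_0^\infty\sum_j\rho_j\|x_j-y_j\|^2dt\\&\le C\sum_j\rho_j\Big(\|x_j(0)-y_j(0)\|^2+\|h_j-h'_j\|_{L^2}^2\Big).\end{aligned} \tag{5.1}$$

As a function of $(x,v)$, the cost $\ell_j$ has bounded second derivatives, vanishes with its gradient at $0$, and is at least $(\|x_j\|^2+\|v_j\|^2)/C$. Thus every $v\in L^2$ has finite cost. Optimal controls exist by weak compactness, the Arzelà–Ascoli theorem and lower semicontinuity.

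We bound the cost per agent by a hole-filling argument. Let $(x,v)$ be optimal with $x(0)\in\Omega_R$. Fix $j_0$, and put
$$d_j=d(j,j_0),\qquad E_j=\|x_j\|_{L^2}^2+\|v_j\|_{L^2}^2,$$
$$S_k=\{j:d_j\le k\},\qquad\Theta_k=R^2|S_k|+\sum_je^{-\eta|d_j-k|}E_j .$$
Let $(y,v')$ be $(x,v)$ with all components in $S_k$ set to zero. Then
$$\int\ell(y,v')\,dt\le\int\ell(x,v)\,dt-\frac1C\sum_{j\in S_k}E_j+C\Theta_k .$$
The $j$th block of $\dot y-f^K(y)-Bv'$ vanishes unless $d_j\in\{k,k+1\}$, and is at most $C[x]_j$.

Let $x'$ be the true trajectory from $x(0)$ under $v'$. For $\rho_j=e^{\eta\max(d_j-k,0)}$, estimate (5.1) gives $\int\sum_j\rho_j\|x'_j-y_j\|^2dt\le C\Theta_k$. Moreover,
$$|\ell_j(x',v')-\ell_j(y,v')|\le C\rho_j^{-1}[(y,v')]_j^2+C\rho_j[x'-y]_j^2 .$$
So the costs of $(x',v')$ and $(y,v')$ differ by at most $C\Theta_k$. Optimality now yields $\sum_{j\in S_k}E_j\le C\Theta_k$.

Multiply this by $\mu e^{-\mu k}$, where $0<\mu\le\eta/2$, and sum over $k\ge0$. We obtain
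$$\sum_je^{-\mu d_j}E_j\le C_\mu R^2+C\mu\sum_je^{-\mu d_j}E_j .$$
For small $\mu$ this gives $E_{j_0}\le CR^2$ for every $j_0$. Then (5.1) with $y=0$ and $\rho_j=e^{-\eta d_j}$ gives $\|x(t)\|_\infty\le CR=:M$.

Finally, let two states in $\Omega_{M+1}$ differ by a vector $a$ supported at $j_0$. An optimal pair for one of them has $E_j\le C(M+1)^2$ for all $j$. Use the same $v$ from the other state. By (5.1) with $\rho_j=e^{\eta d_j}$ and the Cauchy–Schwarz inequality, the cost changes by at most
$$C\Big(\sum_je^{-\eta d_j}E_j\Big)^{1/2}\|a\|+C\|a\|^2\le C(M+1)\|a\| .$$
Changing one agent at a time proves (A3). For large $L$, (A1) holds because the list is finite, and (A2) follows directly from the hypotheses. ∎

**Example 5.2 (Allen–Cahn and FitzHugh–Nagumo networks).** The discretized Allen–Cahn problem of [1, Section 6.3] has, after scaling the cost, the form
$$\dot x_j=\kappa\sum_{d(i,j)=1}(x_i-x_j)+x_j-x_j^3+u_j,\qquad q_j=\beta x_j^2 .$$
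Proposition 5.1 applies with $K=2I$, for all $\kappa,\beta>0$. Since $R$ is arbitrary, Theorems 3.9 and 4.1 hold for $t\ge\tau$ along all optimal trajectories starting in a given cube. The constants depend on $\kappa$. They are therefore uniform in the size of the spatial domain at a fixed mesh width, and we make no claim about mesh refinement.

An underactuated example is $x_j=(a_j,b_j)$ with $q_j=\beta\|x_j\|^2$ and
$$\dot a_j=\kappa\sum_{d(i,j)=1}(a_i-a_j)+a_j-a_j^3-b_j+u_j,\qquad\dot b_j=a_j-b_j .$$
Here the feedback $u_j=-2a_j$ satisfies the hypothesis.

### 5.2 Loss of decay at a shock

**Example 5.3.** On a path with $s$ nodes, let $\dot x_j=u_j\in\mathbb R^2$. For any $\kappa>0$ put
$$q_j(x)=Y(x_j)+\kappa\sum_{d(i,j)=1}\|x_i-x_j\|^2,\qquad Y(y)=\tfrac12\|y\|^2\big(1+12e^{-\|y-(3,0)\|^2}\big)^2 .$$
Proposition 5.1 applies with $K=I$. We claim that there is no $\gamma$ for which $V$ has $\gamma$-decaying sensitivity on $\Omega_7$ for all $s$.

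Consider first a single agent starting at $y^*=(6,0)$. Its cost is at least $\int\sqrt{2Y}\,\|\dot y\|\,dt$, with equality at speed $\sqrt{2Y}$. Every trajectory on the horizontal axis therefore costs at least
$$\int_0^6t\big(1+12e^{-(t-3)^2}\big)dt>54 .$$
The semicircle of radius $3$ about $(3,0)$ can be followed at cost $36(1+12e^{-9})<37$. So optimal trajectories leave the axis.

By symmetry, an extremal from $y^*$ whose initial costate has zero second component stays on the axis. Hence the second components of the optimal initial costates form a symmetric compact set with maximum $\beta>0$.

Now let $x^*=(y^*,\dots,y^*)$. The coupling cost is nonnegative and vanishes only if all agents agree. So a trajectory from $x^*$ is optimal exactly when all agents follow the same optimal single-agent trajectory.

Let $e_i$ be the unit vector in the second coordinate of agent $i$. For $i\ne j$ and $h\downarrow0$, formula (3.14) gives
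$$V(x^*+he_i-he_j)-V(x^*-he_j)-V(x^*+he_i)+V(x^*)=2\beta h+o(h).$$
The left side is unchanged when $V$ is replaced by $g_j$. Under Definition 2.2 it is therefore at most $(12+o(1))\gamma(d(i,j))h$. Thus $\gamma(k)\ge\beta/6$ for $1\le k\le s-1$, which proves the claim.

Nevertheless, by Theorem 3.9, sensitivity decays exponentially and uniformly in $s$ at any fixed positive time along the optimal trajectories from $x^*$.

## 6 Conclusion

For analytic networks satisfying (A1)–(A3), decaying sensitivity is a consequence of global optimality. It holds along every optimal trajectory after a positive time, and throughout the interior of any cube without shocks. Example 5.3 shows that the time lag in the first statement and the exclusion of shocks in the second cannot be dropped.

Our constants are not explicit, because Lemma 3.7 uses a compactness argument. Their sharp dependence on $\tau$ remains open, as do extensions to constrained problems, to graphs of exponential growth, and to estimates uniform under mesh refinement.
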